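\documentclass[letterpaper, 10 pt, journal, twoside]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of trajectory convergence under coordinate-wise energy decrease,\\ and applications to singular and convex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hendrickx, Gerencs\'er and Fidan proved that a trajectory converges if none of its coordinates ever moves uphill for a positive definite quadratic energy, and obtained a weaker conclusion for certain semi-definite energies. We prove both statements by one short direct argument. Adding a diagonal matrix to the matrix of the energy gives a squared distance to an accumulation point that, near this point, changes no faster than energy is dissipated. The same argument identifies all semi-definite matrices for which the weaker conclusion holds, and applies to convex energies.
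\end{abstract}

\begin{IEEEkeywords}
Lyapunov methods; Convergence of trajectories; Multi-agent systems
\end{IEEEkeywords}

\section{Introduction}

Let $V:\RR^n\to\RR$ be an energy function, and let $x:\RR_+\to\RR^n$ be a trajectory about which we only know that
\begin{equation}\label{eq:general}
\dot x_i\,(\nabla V(x))_i\le 0,\qquad i=1,\dots,n.
\end{equation}
Each coordinate may thus move downhill at any speed or stand still, and it is unconstrained while its entry of the gradient vanishes. Hendrickx, Gerencs\'er and Fidan \cite{HGF} met this condition in platoons whose controllers use deadzones to cope with measurement errors. Their main theorem says that it forces $x$ to converge when $V$ is a positive definite quadratic form, and gives a dichotomy for a class of semi-definite forms. Our purpose is to give a simpler proof of that theorem in full.

The usual Lyapunov and LaSalle theorems \cite{Khalil} do not settle the matter, since there is no vector field and no rate of decrease. The proof in \cite{HGF} is by contradiction. It selects an accumulation point at which as few entries of the gradient as possible vanish, and extracts a sequence of excursions of $x$ across a spherical shell around that point. Two lemmas then describe the limiting displacements, and a compactness argument compares these with the kernel of the matrix. Hendrickx and Gerencs\'er \cite{HG} later treated non-quadratic energies along the same plan, adding Taylor estimates and a density argument. These are the only earlier proofs we know.

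The proof below needs no extremal choice, excursions or auxiliary lemmas. We build a positive definite quadratic function $W$ centered at an accumulation point, such that near this point each partial derivative of $W$ is at most that of $V$ in absolute value. Under \eqref{eq:general}, $W(x(t))$ can then vary there only as fast as $V(x(t))$ decreases, and convergence follows.

Several ingredients come from earlier work. That the energy pays for the motion of each coordinate separately is the observation behind \cite[Lemma 3]{HGF}. The condition under which our $W$ is positive definite appears in \cite[Theorem 1 and Lemma 10]{HG}. Bounding motion by dissipated energy, and trapping a trajectory near one of its accumulation points, are familiar methods; see Bhat and Bernstein \cite{BB10,BB03}. Our contribution is the choice of $W$ and its entry-by-entry comparison with $V$.

Section \ref{sec:convergence} contains the theorem and its complete proof. Section \ref{sec:applications} draws two further consequences from the argument.

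\section{Convergence result}\label{sec:convergence}

We write $A_{i,:}$ for row $i$ of a matrix $A$. Absolute continuity is only required on bounded intervals, and is preserved by composition with a locally Lipschitz function. An accumulation point of $x$ is the limit of $x(t_m)$ along some sequence $t_m\to\infty$.

\medskip
\begin{theorem}[{\cite[Theorem 1]{HGF}}]\label{thm:main}
Take a symmetric positive semi-definite $A\in\RR^{n\times n}$ and an absolutely continuous $x:\RR_+\to\RR^n$ such that, for almost every $t$,
\begin{equation}\label{eq:sign}
\dot x_i(t)\,A_{i,:}x(t)\le 0,\qquad i=1,\dots,n.
\end{equation}
\begin{itemize}
\item[(a)] When $A$ is positive definite, $x$ converges.
\item[(b)] When every nonzero vector in $\ker A$ has all its entries nonzero, either $x$ converges or all its accumulation points belong to $\ker A$.
\end{itemize}
\end{theorem}
\medskip

\begin{IEEEproof}
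Let $V(z)=\frac12 z^TAz$. By \eqref{eq:sign}, almost everywhere
\begin{equation}\label{eq:power}
p(t):=\sum_i|\dot x_i(t)|\,|A_{i,:}x(t)|=-\frac{d}{dt}V(x(t)).
\end{equation}
So $V(x(t))$ is non-increasing and, as $V\ge0$, the function $p$ is integrable on $\RR_+$. In case (a), $x$ is therefore bounded, and we let $\bar x$ be any accumulation point. In case (b), we let $\bar x$ be an accumulation point outside $\ker A$; if there is none, we are done. We show that $x(t)\to\bar x$.

Let $D$ be the diagonal matrix with $D_{ii}=|A_{i,:}\bar x|$, and set
$$
B=A+D,\qquad W(z)=\tfrac12(z-\bar x)^TB(z-\bar x).
$$
The matrix $B$ is positive definite. In case (a) this is clear. In case (b), $w^TBw=0$ forces $Aw=0$ and $Dw=0$. Since $D\ne0$, such a $w$ is a kernel vector with a zero entry, so $w=0$.

For all $z$ near $\bar x$ we have
\begin{equation}\label{eq:compare}
|B_{i,:}(z-\bar x)|\le|A_{i,:}z|,\qquad i=1,\dots,n.
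\end{equation}
Indeed, if $A_{i,:}\bar x=0$, then $B_{i,:}=A_{i,:}$ and the two sides are equal. Otherwise the inequality is strict at $z=\bar x$, and hence nearby. As $B$ is positive definite, there is thus a $\delta>0$ such that \eqref{eq:compare} holds whenever $W(z)<\delta$.

The function $f(t)=\min\{W(x(t)),\delta\}$ is absolutely continuous, and $|\dot f|\le p$ almost everywhere. To see this, take $t>0$ at which $\dot f$ and $\dot x$ exist. If $f(t)=\delta$, then $f$ is maximal at $t$ and $\dot f(t)=0$. If $f(t)<\delta$, then $f=W(x)$ around $t$, and \eqref{eq:compare} gives
$$
|\dot f(t)|=\Big|\sum_i\dot x_i(t)\,B_{i,:}(x(t)-\bar x)\Big|\le p(t).
$$
So $\dot f$ is integrable and $f$ has a limit. This limit is $0$ because $\bar x$ is an accumulation point. Hence $W(x(t))\to0$, that is, $x(t)\to\bar x$.
\end{IEEEproof}
\medskip

The choice of $B$ is explained by \eqref{eq:compare}. The rows with $A_{i,:}\bar x=0$ must be left as they are. For the other rows the inequality has room to spare, and we use it to remove the kernel.

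The hypotheses in (a) and (b) served only to find $\bar x$ and to check that $B$ is positive definite. We have therefore proved the following, for every symmetric positive semi-definite $A$:
\begin{itemize}
\item[$(*)$] a trajectory satisfying \eqref{eq:sign} converges if it has an accumulation point $\bar x$ for which $A+\diag(|A_{i,:}\bar x|)$ is positive definite.
\end{itemize}

The second alternative in (b) cannot be removed. If $w\in\ker A$ is nonzero, then $x(t)=w\sin t$ and $x(t)=tw$ both satisfy \eqref{eq:sign}, and neither converges. This applies to graph Laplacians too. Accordingly, \cite[Theorem 4]{HGF} needs the additional assumption that $\dot x_i=0$ whenever $A_{i,:}x=0$. This correction is made in \cite[footnote 1]{HG}, and the assumption holds in the platoon application.

\section{Application to singular and convex energies}\label{sec:applications}

\subsection{Matrices of arbitrary rank}

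The hypothesis in (b) allows a kernel of dimension at most one, and \cite{HGF} asks whether it can be weakened. Statement $(*)$ leads to the exact condition, which for rank $n-1$ is the one in (b). Its sufficiency can also be deduced from \cite[Theorem 1]{HG}. The linear algebra is that of uniform matroids \cite{Oxley}.

\medskip
\begin{theorem}\label{thm:rank}
For a symmetric positive semi-definite matrix $A$ of rank $r$, the following are equivalent.
\begin{itemize}
\item[(a)] Any $r$ rows of $A$ are linearly independent.
\item[(b)] Every absolutely continuous trajectory satisfying \eqref{eq:sign} converges or has all its accumulation points in $\ker A$.
\end{itemize}
\end{theorem}
\medskip

\begin{IEEEproof}
Assume (a), let $\bar x\notin\ker A$ be an accumulation point, and put $Z=\{i:A_{i,:}\bar x=0\}$. Any $r$ rows span the row space and $A\bar x\neq0$, so $|Z|<r$. The rows indexed by $Z$ are therefore independent. With $B$ as above, $w^TBw=0$ implies that $Aw=0$ and that $w$ vanishes outside $Z$. By symmetry of $A$ we get $\sum_{i\in Z}w_iA_{i,:}=0$, so $w=0$. Convergence follows from $(*)$.

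Conversely, suppose that the rows indexed by a set $S$ of size $r$ are dependent. By symmetry there is a nonzero $w\in\ker A$ that vanishes outside $S$. These rows do not span the row space, so there is also an $\bar x\notin\ker A$ with $A_{i,:}\bar x=0$ for all $i\in S$. The trajectory $x(t)=\bar x+w\sin t$ satisfies \eqref{eq:sign}, since $A_{i,:}x=0$ for $i\in S$ and $\dot x_i=0$ for $i\notin S$. It does not converge, and it has $\bar x$ as an accumulation point.
\end{IEEEproof}

\subsection{Convex energy functions}

For a convex energy, we replace the term $\frac12(z-\bar x)^TA(z-\bar x)$ in $W$ by the Bregman divergence of $V$, a standard tool for proving convergence of trajectories \cite{ABB}. Part (b) below is the convex case of \cite[Theorem 1]{HG}, without the Lipschitz assumption on the Hessian made there.\footnote{The arXiv version of \cite{HG} states that theorem without convexity. Some restriction is needed: $V(z)=z_1z_2$ has an invertible Hessian, while $x(t)=(\sin t,0)$ satisfies \eqref{eq:general} and does not converge.}

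\medskip
\begin{theorem}\label{thm:convex}
Let $V$ be convex and $C^1$, and let $x$ be absolutely continuous and satisfy \eqref{eq:general} almost everywhere. Let $\bar x$ be an accumulation point of $x$, and $g=\nabla V(\bar x)$. Then $x(t)\to\bar x$ in each of the following cases.
\begin{itemize}
\item[(a)] $V$ is strictly convex.
\item[(b)] $V$ is $C^2$, and no nonzero $w\in\ker\nabla^2V(\bar x)$ satisfies $g_iw_i=0$ for all $i$.
\end{itemize}
\end{theorem}
\medskip

\begin{IEEEproof}
As in \eqref{eq:power}, $p=\sum_i|\dot x_i|\,|(\nabla V(x))_i|$ equals $-\frac{d}{dt}V(x)$. So $V(x(t))$ decreases to $V(\bar x)$, and $p$ is integrable. Put
$$
W(z)=V(z)-V(\bar x)-g^T(z-\bar x)+\tfrac12\sum_i|g_i|(z_i-\bar x_i)^2.
$$
This function is convex and nonnegative, and $\bar x$ is its only zero. In case (a) this follows from strict convexity. In case (b) its Hessian $\nabla^2V(\bar x)+\diag(|g_i|)$ at $\bar x$ is positive definite, so $\bar x$ is isolated in the zero set, which is convex.

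On any sphere centered at $\bar x$ the minimum of $W$ is thus positive, and by convexity it is also a lower bound for $W$ outside the sphere. Hence the sets $\{W<\delta\}$ shrink to $\bar x$ as $\delta\to0$.

Finally, $|(\nabla W)_i|\le|(\nabla V)_i|$ near $\bar x$: the two sides coincide if $g_i=0$, and the inequality is strict at $\bar x$ otherwise. With this inequality in place of \eqref{eq:compare}, the last paragraph of the proof of Theorem \ref{thm:main} applies and gives $x(t)\to\bar x$.
\end{IEEEproof}

\section{Conclusion}

Both parts of the theorem of \cite{HGF} follow from the single comparison \eqref{eq:compare}, which bounds the variation of a truncated squared distance by the dissipated energy. The same comparison gives the exact range of validity of the semi-definite statement and covers convex energies.

The argument shows that $x$ converges, but gives no bound on its length. Such a bound, in terms of $A$ and $x(0)$, would be a natural next step in the positive definite case.

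\end{document}
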